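\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Prolonging the Killing tensor equation by a commutator]
{Invariant prolongation of the Killing tensor equation by a commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gover and Leistner proved that on any projective manifold the Killing tensors
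of rank $r$ correspond to the parallel sections of an invariant modification of
the tractor connection. We give a short proof of their theorem. Their splitting
operator is the $r$-th power of a single first order operator, whose commutator
with the derivative along geodesics is algebraic in the curvature. This gives a
closed equation for the prolonged variable, and $\lceil r/2\rceil$ iterations of
one explicit substitution turn that equation into a connection.
\end{abstract}

\maketitle

\section{Introduction}

A vector field on a Riemannian manifold generates local isometries exactly when
its dual one-form satisfies $\nabla_{(a}k_{b)}=0$. For a symmetric tensor of
rank $r\geq 1$ the corresponding condition is
\begin{equation}\label{kill}
\nabla_{(a_0}k_{a_1\cdots a_r)}=0 .
\end{equation}
Its solutions, the \emph{Killing tensors}, are the first integrals of the
geodesic flow that are homogeneous polynomials of degree $r$ in the velocity. A
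basic tool for studying them is prolongation. Once enough derivatives of $k$ are
adjoined as new unknowns, \eqref{kill} becomes the equation for a parallel
section of a vector bundle, and the curvature of that bundle obstructs the
existence of solutions.

No metric is needed for this. If $k$ is given projective weight $2r$, then
\eqref{kill} depends only on the unparametrised geodesics of the torsion-free
connection $\nabla$, that is, on the \emph{projective structure}
$\bp=[\nabla]$. One therefore wants a prolongation built from $\bp$ alone. The
natural language is tractor calculus \cite{BEG}, which provides a bundle $\cT$
with an invariant connection, a canonical weighted section $X$, the Thomas
operator $\D$ and its curvature $W$.

Gover and Leistner found such a prolongation \cite[Theorem 15]{GL}. They define
a splitting operator $\cL$ with values in a tractor bundle $\cT_{(r,r)}$. They
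then show that $\cL$ maps the Killing tensors isomorphically onto the solutions
of
\[
\D_AL=\cR_AL ,
\]
where the endomorphisms $\cR_A$ are polynomial in $W$ and its $\D$-derivatives
and satisfy $X^A\cR_A=0$. Their proof settles the flat case by the
Littlewood--Richardson rule and repeats that calculation with the curvature
terms retained. It then uses formal jets of solutions to establish the
symmetries of these terms, and an induction on their shape to prove
surjectivity.

There are several other routes to a prolongation of \eqref{kill}. Hammerl,
Somberg, Sou\v{c}ek and \v{S}ilhan \cite{HSSS} obtain an invariant connection
for every first BGG equation, using Kostant's Hodge decomposition.
Constructions in arbitrary rank that depend on a chosen connection are given in
\cite{Wolf,BCEG,HTY}, and spaces of constant curvature are treated in
\cite{Tho,MMS,MSS}. Recently Eastwood and Leistner \cite{EL} gave a stepwise
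procedure and carried it out in ranks one and two.

Our purpose is to prove the theorem of Gover and Leistner more simply, for all
$r$ and with the same operator $\cL$. We observe that $\cL$ is a constant times
$\Omega^r$ for a first order operator $\Omega$, and that the commutator of
$\Omega$ with the Killing operator is an algebraic curvature term $\Theta$. The
derivative of $\cL(k)$ can then be read off from the identity
\[
[\,\cdot\,,\Omega^r]=\sum_i\Omega^i\,[\,\cdot\,,\Omega]\,\Omega^{r-1-i},
\]
with the required symmetries already visible. A count of homogeneities does the
rest. The argument uses no decomposition of tensor products, no jets of
solutions and no Lie algebra cohomology. It also gives a formula for $\cR$ in
every rank, see \eqref{Phi} and Theorem~\ref{main}.

Several ingredients are borrowed. Lemmas \ref{tractorform} and \ref{recover},
the splitting property of $\cL$, and the plan of substituting an equation into
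its own curvature terms come from \cite{GL}, in somewhat different form. We
prove all that we use of them. Iterations that stop because homogeneity
increases are standard in parabolic geometry \cite{CD,HSSS}, and $\Omega$ is a
version of Cayley's $\Omega$-process \cite{Olver}. What appears to be new is the
commutator in Lemma~\ref{comm} and the resulting fixed point formula for $\cR$.

We use abstract indices, lower case for tensors and upper case for tractors.
Round and square brackets denote symmetric and skew parts. Throughout,
$(M,\bp)$ is a smooth projective manifold of dimension $n\geq 2$.

\section{Background}

\subsection{Projective structures and tractors}

We recall the standard calculus from \cite{BEG}. The density bundles are
$\ce(w)=((\Lambda^nTM)^2)^{w/(2n+2)}$, and a suffix $(w)$ means the tensor
product with $\ce(w)$. The cotractor bundle $\cT^*=J^1\ce(1)$ lies in the exact
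sequence
\begin{equation}\label{euler}
0\longrightarrow T^*M(1)\stackrel{Z_A{}^a}{\longrightarrow}\cT^*
\stackrel{X^A}{\longrightarrow}\ce(1)\longrightarrow 0 .
\end{equation}
A connection $\nabla\in\bp$ splits this sequence by maps $Y_A$ and $U^A{}_a$
with
\[
X^AY_A=1,\qquad U^A{}_aZ_A{}^b=\delta_a^b,\qquad U^A{}_aY_A=0 .
\]
Let $\Rho_{ab}$ be the projective Schouten tensor of $\nabla$. The tractor
connection, coupled to $\nabla$, is determined by
\begin{equation}\label{conn}
\begin{aligned}
\nabla_aX^B&=U^B{}_a, &\qquad \nabla_aU^B{}_b&=-\Rho_{ab}X^B,\\
\nabla_aY_B&=\Rho_{ab}Z_B{}^b, & \nabla_aZ_B{}^b&=-\delta_a^bY_B .
\end{aligned}
\end{equation}
On tractor fields $F$ of weight $w$ the \emph{Thomas operator} is
\[
\D_AF=wY_AF+Z_A{}^a\nabla_aF .
\]
It is projectively invariant, lowers the weight by one and obeys the Leibniz
rule. Moreover
\begin{equation}\label{DX}
\D_AX^B=\delta_A^B,\qquad X^A\D_AF=wF .
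\end{equation}
From \eqref{conn} we get
\[
\D_A\D_BF=w(w-1)Y_AY_BF+2(w-1)Y_{(A}Z_{B)}{}^b\nabla_bF
+Z_A{}^aZ_B{}^b(\nabla_a\nabla_b+w\Rho_{ab})F .
\]
We may choose $\nabla$ to preserve a positive density, and then $\Rho_{ab}$ is
symmetric. Hence
\[
[\D_A,\D_B]F=W_{AB}\sharp F,\qquad
W_{AB}{}^C{}_D=Z_A{}^aZ_B{}^b\kappa_{ab}{}^C{}_D ,
\]
where $\kappa$ is the tractor curvature and $\sharp$ is the action of an
endomorphism on all the indices of $F$. Since $[\nabla_a,\nabla_b]X^C=0$ by
\eqref{conn}, we have
\begin{equation}\label{XW}
X^AW_{AB}{}^C{}_D=X^BW_{AB}{}^C{}_D=X^DW_{AB}{}^C{}_D=0 .
\end{equation}

\subsection{Homogeneity}

Fix $\nabla\in\bp$. Any tractor field is a sum of products of $X,Y,Z,U$ with
weighted tensors as coefficients. The \emph{homogeneity} of such a product is
the number of factors $Z$ minus the number of factors $U$. Let $h(F)$ be the
least homogeneity occurring in $F$, with $h(0)=\infty$.

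\begin{lemma}\label{hom}
\leavevmode
\begin{enumerate}
\item[(i)] $h(F\otimes F')\geq h(F)+h(F')$, and $h$ is not lowered by permuting
or contracting indices, or by $\D$.
\item[(ii)] $h(X)=0$ and $h(W)\geq 2$.
\item[(iii)] If $F$ has $p$ lower indices and $h(F)>p$, then $F=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A contraction can only pair $X$ with $Y$, or $U$ with $Z$. By \eqref{conn},
$\nabla_a$ lowers homogeneity by at most one, and the factor $Z_A{}^a$ in $\D_A$
restores it. By \eqref{XW}, each term of $W$ has three factors $Z$ and at most
one factor $U$. The other claims are immediate.
\end{proof}

\subsection{Polynomials and Young symmetries}\label{young}

If the lower indices of a tractor field fall into at most three symmetric
groups, we contract the groups with variables $u^A,v^A,z^A$ and obtain a
polynomial $F(u,v,z)$. The variables only record the positions of indices, so
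$\D$ does not act on them.

The Young symmetriser $P$ acts on $T_{B_1\cdots B_rC_1\cdots C_r}$ by skewing
each pair $B_iC_i$ and then symmetrising over the $B$'s and over the $C$'s. Its
image in $\otimes^{2r}\cT^*$ is the bundle $\cT_{(r,r)}$. So the sections of
$\cT_{(r,r)}$ are exactly the polynomials $L(u,v)$ obtained from a tractor with
$r$ skew pairs of indices by contracting each pair with $u$ and $v$.

As a multilinear form, such an $L$ \emph{vanishes whenever $r+1$ of its $2r$
arguments are equal}, because two of them must then meet in a skew pair. Taking
these arguments to be $X$ shows that no term of $L$ has more than $r$ factors
$Y$. Thus
\begin{equation}\label{hL}
h(L)\geq r\qquad\text{for all }L\in\Gamma(\cT_{(r,r)}).
\end{equation}

A non-zero multiple of $P$ is a projection \cite[Lemma 4.26]{FH}, and it is
parallel. By composing with it, we regard a bundle map defined on $\cT_{(r,r)}$
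as a tractor field with $2r$ upper indices. In this way $\D$ and $h$ apply to
such maps.

\section{Killing tensors: prolongation by a commutator}

For $s,t\in\{u,v,z\}$ define operators on polynomials by
\[
\D_s=s^A\D_A,\qquad W_{st}=s^At^BW_{AB}\sharp,\qquad
\partial_s=s^A\frac{\partial}{\partial z^A},\qquad
\partial_X=X^A\frac{\partial}{\partial z^A}.
\]
The $\partial$'s commute with one another, and $\partial_u,\partial_v$ commute
with $\D_u,\D_v$. Furthermore
\begin{equation}\label{rel}
[\D_s,\D_t]=W_{st},\qquad [\partial_u,\D_z]=\D_u,\qquad
[\D_u,\partial_X]=\partial_u ,
\end{equation}
and the last two relations also hold with $v$ in place of $u$.

For $k\in\Gamma(S^rT^*M(2r))$ put
$K_{C_1\cdots C_r}=Z_{C_1}{}^{c_1}\cdots Z_{C_r}{}^{c_r}k_{c_1\cdots c_r}$. We
always view $K$ as a polynomial in $z$.

\begin{lemma}\label{tractorform}
The map $k\mapsto K$ is a bijection onto the sections of $S^r\cT^*(r)$ with
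$\partial_XK=0$. The tensor $k$ is Killing if and only if $\D_zK=0$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{euler}. Put $\zeta^a=z^AZ_A{}^a$, so that
$\D_zK=r(z^AY_A)K+\zeta^a\nabla_aK$. By \eqref{conn}, the $r$ terms in which
$\nabla_a$ falls on a factor $Z$ cancel the first summand. What remains is
$\zeta^{a_0}\cdots\zeta^{a_r}\nabla_{a_0}k_{a_1\cdots a_r}$.
\end{proof}

The proof rests on the two operators
\[
\Omega=\D_u\partial_v-\D_v\partial_u,\qquad
\Theta=W_{zu}\partial_v-W_{zv}\partial_u-W_{uv}.
\]
The second is a bundle map. By Lemma~\ref{hom}, $\Omega$ does not lower $h$,
and $\Theta$ raises $h$ by at least two.

\begin{lemma}\label{comm}
We have $[\D_z,\Omega]=\Theta$. Both $\Omega$ and $\Theta$ commute with
$\partial_X$.
\end{lemma}

\begin{proof}
By \eqref{rel},
\begin{align*}
[\D_z,\Omega]&=(W_{zu}\partial_v-\D_u\D_v)-(W_{zv}\partial_u-\D_v\D_u)=\Theta,\\
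[\Omega,\partial_X]&=\partial_u\partial_v-\partial_v\partial_u=0 .
\end{align*}
By \eqref{XW}, $\partial_X$ commutes with each $W_{st}$, and hence with
$\Theta$.
\end{proof}

The operator of Gover and Leistner is
\[
\cL(k)=P(\D_{B_1}\cdots\D_{B_r}K_{C_1\cdots C_r})\in\Gamma(\cT_{(r,r)}).
\]
In the other direction we have the bundle map
\[
\Pi:\cT_{(r,r)}\to S^r\cT^*(r),\qquad
(\Pi L)(z)=\frac{2^r}{(r+1)!}\,L(X,z).
\]

\begin{prop}\label{split}
For every $k\in\Gamma(S^rT^*M(2r))$,
\[
\cL(k)=\frac{1}{2^r\,r!}\,\Omega^rK\qquad\text{and}\qquad \Pi\cL(k)=K .
\]
In particular $\cL$ is a differential splitting operator.
\end{prop}

\begin{proof}
By the definition of $P$,
\[
2^r\cL(k)(u,v)=\sum_{I\subset\{1,\dots,r\}}(-1)^{|I|}
(\D^rK)(s_1,\dots,s_r;t_1,\dots,t_r),
\]
where $(s_i,t_i)$ is $(v,u)$ for $i\in I$ and $(u,v)$ otherwise. Expanding
$\Omega^rK$ gives $r!$ times the same sum, since
$\partial_{t_1}\cdots\partial_{t_r}K=r!\,K(t_1,\dots,t_r)$.

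Now put $(u,v)=(X,z)$ and consider a term with $|I|=j$. For any tractor field
$F_B$, possibly with further indices, the Leibniz rule gives
\[
X^B\D_z^iF_B=\D_z^i(X^BF_B)-i\,z^B\D_z^{i-1}F_B .
\]
First take $F_B=\D_B\D^{m-i-1}K$. By \eqref{DX}, the leftmost $X$ among the
derivative slots of $\D^mK$ can be deleted at the cost of a factor $r-m+1$.
Deleting all $r-j$ of them in turn gives the factor $(r-j)!$. We are left with
$\D_z^jK$, with $X$ in $j$ slots of $K$ and $z$ in the others. Next take $F=K$,
for which $X^BF_B=0$. Using the identity $j$ times turns what is left into
$(-1)^jj!\,K(z)$. Therefore
\[
2^r\cL(k)(X,z)=\sum_{j=0}^r\binom rj(r-j)!\,j!\,K(z)=(r+1)!\,K(z).\qedhere
\]
\end{proof}

The next lemma recovers Killing tensors from sections of $\cT_{(r,r)}$.

\begin{lemma}\label{recover}
Let $L\in\Gamma(\cT_{(r,r)})$. Then $\partial_X\Pi L=0$, so $\Pi L=K$ for a
unique $k$.
\begin{enumerate}
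\item[(i)] If $h(\D L)\geq r+2$, then $k$ is a Killing tensor.
\item[(ii)] If $\D L=0$ and $\Pi L=0$, then $L=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\partial_X\Pi L$, $r+1$ arguments of $L$ equal $X$, so it vanishes. For (i),
\[
\D_z\big(L(X,z)\big)=r\,L(z,X,\dots,X;z,\dots,z)+(\D_zL)(X,z).
\]
The first term vanishes because $r+1$ arguments equal $z$. The second has $r+1$
lower indices and $h\geq r+2$, so it vanishes too, and Lemma~\ref{tractorform}
applies. For (ii), if $\D L=0$ then $\D_u^r\big(L(X,v)\big)=r!\,L(u,v)$.
\end{proof}

\subsection{The projectively flat case}

When $W=0$ the mechanism is easy to see. Then $\Theta=0$, so $\Omega$ takes a
solution of $\D_zK=0$ to a solution whose degree in $z$ is one less. After $r$
steps the degree is zero, and the equation says that $\cL(k)$ is parallel.
Conversely, a parallel $L$ determines a Killing tensor $k$ by
Lemma~\ref{recover}(i), and $L-\cL(k)=0$ by Lemma~\ref{recover}(ii). This is
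\cite[Theorem 11]{GL}.

\subsection{Including the curvature}

In general put
\[
\cC=\frac1{2^r\,r!}\sum_{i=0}^{r-1}\Omega^i\,\Theta\,\Omega^{r-1-i}.
\]
By Lemma~\ref{comm} and Proposition~\ref{split}, every $k$ satisfies
\begin{equation}\label{key}
\D_z\cL(k)=\cC K+\frac1{2^r\,r!}\,\Omega^r\D_zK .
\end{equation}
From now on we identify sections of $\cT^*(-1)\otimes\cT_{(r,r)}$ with
polynomials linear in $z$, and so write $\D L$ for $\D_zL$.

\begin{prop}\label{closed}
The operator $\cL$ maps the Killing tensors of rank $r$ isomorphically onto the
sections $L$ of $\cT_{(r,r)}$ with $\D L=\cC\,\Pi L$.
\end{prop}

\begin{proof}
By Proposition~\ref{split}, $\cL$ is injective. If $k$ is Killing, then $\cL(k)$
solves the equation, by \eqref{key} and $K=\Pi\cL(k)$.

Conversely, let $L$ be a solution. By \eqref{hL} we have
$h(\D L)=h(\cC\,\Pi L)\geq r+2$, so $\Pi L=K$ for a Killing tensor $k$ by
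Lemma~\ref{recover}(i). The difference $N=L-\cL(k)$ satisfies $\Pi N=0$ and
$\D N=\cC K-\cC K=0$. Hence $N=0$ by Lemma~\ref{recover}(ii).
\end{proof}

For $r\geq 2$ the expression $\cC\,\Pi L$ contains derivatives of $L$, which we
must remove. We do so by replacing $\D L$ with $\cS L$ wherever it arises, for a
trial field $\cS$, and then solving for $\cS$.

Let $\cA$ be the space of sections $\cS$ of $\cT^*(-1)\otimes\End(\cT_{(r,r)})$
with $h(\cS)\geq 0$, and write $\cS_u=u^A\cS_A$. Let $G$ be a bundle map from
$\cT_{(r,r)}$ to weighted polynomials in $u,v,z$, such as $\Pi$. The
$\partial$'s and $\Theta$ act on the values of $G$. We write $\Omega_0G$ for the
result of applying $\Omega$ to the tractor field $G$. For $\cS\in\cA$ define the
bundle map
\begin{equation}\label{twist}
\Omega_{\cS}G=\Omega_0G+(\partial_vG)\circ\cS_u-(\partial_uG)\circ\cS_v .
\end{equation}
For any section $L$ of $\cT_{(r,r)}$, the Leibniz rule then reads
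\begin{equation}\label{leibniz}
\Omega(GL)=(\Omega_{\cS}G)L+(\partial_vG)e_u-(\partial_uG)e_v,
\qquad\text{where } e=\D L-\cS L .
\end{equation}
The algebraic counterpart of $\cC\,\Pi$ is thus the bundle map
\begin{equation}\label{Phi}
\Phi(\cS)=\frac1{2^r\,r!}\sum_{i=0}^{r-1}
\Omega_{\cS}^{\,i}\,\Theta\,\Omega_{\cS}^{\,r-1-i}\,\Pi .
\end{equation}

\begin{lemma}\label{contract}
Let $\cS,\cS'\in\cA$ and $L\in\Gamma(\cT_{(r,r)})$. Then
\begin{enumerate}
\item[(i)] $\Phi(\cS)\in\cA$, with $h(\Phi(\cS))\geq 2$ and $X^A\Phi(\cS)_A=0$;
\item[(ii)] $h\big(\Phi(\cS)-\Phi(\cS')\big)\geq h(\cS-\cS')+2$;
\item[(iii)] $h\big(\cC\,\Pi L-\Phi(\cS)L\big)\geq h(\D L-\cS L)+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\Omega_{\cS}$ lowers both the weight and the degree in $z$ by one, while
$\Theta$ lowers the weight by two and keeps the degree. So $\Phi(\cS)$ has
weight $-1$ and is linear in $z$. Each of the $r$ operators in a summand adds
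one skew pair of indices contracted with $u$ and $v$, and keeps the earlier
pairs skew. By Section~\ref{young}, $\Phi(\cS)$ therefore takes values in
$\cT^*(-1)\otimes\cT_{(r,r)}$.

By Lemma~\ref{comm} and \eqref{twist}, $\partial_X$ commutes with $\Theta$ and
$\Omega_{\cS}$. It annihilates $\Pi$, so it annihilates $\Phi(\cS)$, which means
that $X^A\Phi(\cS)_A=0$. Finally $h(\Pi)\geq 0$, the operator $\Omega_{\cS}$
does not lower $h$, and $\Theta$ raises it by at least two. This proves (i).

For (ii), change the factors $\Omega_{\cS}$ in a summand into $\Omega_{\cS'}$
one at a time. By \eqref{twist}, each change produces terms with a factor
$\cS-\cS'$. For (iii), start from a summand of $\cC\,\Pi L$ and use
\eqref{leibniz} to change the factors $\Omega$ into $\Omega_{\cS}$ one at a
time, beginning on the right. Each change produces terms with a factor
$\D L-\cS L$. In both cases every such term also contains $\Theta$, and nothing
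else in it lowers $h$.
\end{proof}

We can now prove the theorem of Gover and Leistner, with a formula for $\cR$.
Their statement suppresses the weight $-1$ and writes $\cR_A\sharp L$ for
$\cR_AL$.

\begin{thm}\label{main}
Let $(M,\bp)$ be a projective manifold, let $r\geq 1$, and let
\[
\cR=\Phi^{\lceil r/2\rceil}(0)\in
\Gamma\big(\cT^*(-1)\otimes\End(\cT_{(r,r)})\big)
\]
be the result of applying the map \eqref{Phi} $\lceil r/2\rceil$ times to $0$.
Then $\cR$ is projectively invariant. It is a universal polynomial in $X$, $W$
and the iterated $\D$-derivatives of $W$, with curvature in every term, and
$X^A\cR_A=0$. The splitting operator
$\cL:\Gamma(S^rT^*M(2r))\to\Gamma(\cT_{(r,r)})$ restricts to an isomorphism from
the Killing tensors of rank $r$ onto the solutions of
\[
\D_AL=\cR_AL .
\]
\end{thm}

\begin{proof}
The map $\Phi$ is built from $X$, $\D$ and $W$ alone, and each summand contains
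$\Theta$. This gives the invariance and the form of $\cR$, while $X^A\cR_A=0$ is
part of Lemma~\ref{contract}(i).

By Lemma~\ref{contract}(i), (ii) and induction,
$h\big(\Phi^{m+1}(0)-\Phi^m(0)\big)\geq 2m+2$. Take $m=\lceil r/2\rceil$ and use
\eqref{hL}. For any $L$, the field $(\Phi(\cR)-\cR)L$ then has $h\geq 2r+2$ but
only $2r+1$ lower indices, so it is zero. Thus $\Phi(\cR)=\cR$.

Given $L\in\Gamma(\cT_{(r,r)})$, put $e=\D L-\cR L$ and $e'=\D L-\cC\,\Pi L$.
Lemma~\ref{contract}(iii) with $\cS=\cR$ says that
\begin{equation}\label{ee}
h(e-e')\geq h(e)+2 .
\end{equation}
Hence $h(e)=h(e')$, and in particular $e=0$ if and only if $e'=0$. The theorem
now follows from Proposition~\ref{closed}.
\end{proof}

The form of the result in \cite[Corollary 17]{GL} follows at once.

\begin{cor}
There is a projectively invariant one-form $\cQ$ with values in
$\End(\cT_{(r,r)})$ such that $\cL$ identifies the Killing tensors of rank $r$
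with the parallel sections of the connection $\nabla_a-\cQ_a$ on $\cT_{(r,r)}$.
\end{cor}

\begin{proof}
Since $X^A\cR_A=0$, the sequence \eqref{euler} gives $\cR_A=Z_A{}^a\cQ_a$ for a
unique $\cQ$. Since $L$ has weight zero,
$\D_AL-\cR_AL=Z_A{}^a(\nabla_aL-\cQ_aL)$.
\end{proof}

\begin{remark}
Although it is not needed above, our $\cR$ is the same section as the one in
\cite{GL}. Fix $x\in M$, and define $h_x$ like $h$, but add to the homogeneity
of each term the order to which its coefficient vanishes at $x$. Then
Lemma~\ref{hom}(i) holds for $h_x$, and hence so does \eqref{ee}.

Suppose that the left side of \eqref{kill} has zero $r$-jet at $x$, so that
$h_x(\D_zK)\geq 2r+2$. For $L=\cL(k)$, equation \eqref{key} gives
$h_x(e)=h_x(e')\geq 2r+2$, and so $\D\cL(k)=\cR\cL(k)$ at $x$. The proof of
\cite[Theorem 15]{GL} shows that the section constructed there has this
property too, and that the values $\cL(k)(x)$ of such $k$ fill the fibre. The
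two sections therefore agree.
\end{remark}

\section{Explicit formulae in low rank}

For $r\leq 2$ one step suffices, so $\cR=\Phi(0)$. The following computations
are not part of the proof, but they check its signs and constants.

\subsection{Rank one}

Here $\Pi L=L(X,z)$ and $\cR=\frac12\Theta\Pi$. The Bianchi identity
$W_{[AB}{}^E{}_{C]}=0$ gives $\Theta K=2u^Bv^Cz^AW_{BC}{}^E{}_AK_E$. Hence
\[
\cR_AL_{BC}=W_{BC}{}^E{}_AX^FL_{FE},
\]
as in \cite[Section 4.1]{GL}.

\subsection{Rank two}

Here $\cR=\frac18(\Theta\Omega_0+\Omega_0\Theta)\Pi$. Write
$L(u,v)=T(u,v,u,v)$, where $T$ has the symmetries of a Riemann tensor, and put
\[
T_{st}=s^At^BW_{AB}\sharp T,\qquad T_{u|st}=u^Cs^At^B(\D_CW_{AB})\sharp T .
\]
Then $\Pi L=\frac23T(X,z,X,z)$, and
\begin{align*}
(\Omega_0\Pi)L&=4\,T(X,z,u,v),\\
(\Theta\Pi)L&=\tfrac43T_{zu}(X,v,X,z)-\tfrac43T_{zv}(X,u,X,z)
-\tfrac23T_{uv}(X,z,X,z).
\end{align*}
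Apply $\Theta$ to the first line and $\Omega_0$ to the second, recalling that
$\Omega_0$ differentiates $W$ and $X$ but not $T$. This gives
\begin{align*}
\cR_zL={}&T_{zu}(X,v,u,v)-\tfrac34T_{uv}(X,z,u,v)-\tfrac16T_{u|uz}(X,v,X,v)\\
&-\tfrac13T_{u|uv}(X,v,X,z)-\tfrac16T_{u|zv}(X,u,X,v)+(u\leftrightarrow v),
\end{align*}
where $(u\leftrightarrow v)$ stands for the same five terms with $u$ and $v$
exchanged. Rewritten in terms of $L$, these terms are, in order, the five lines
of the formula in \cite[Theorem 26]{GL}.

\end{document}
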